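\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optimal Quantum State Tomography under Pure Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

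\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a quantum state from $n$ registers by a measurement that is $\eps$-differentially private on all inputs, including entangled ones. Sample-optimal tomography must measure the registers jointly. However, the known optimal measurements are not private, and the exponential mechanism does not transfer directly, because its weights need not commute with their normalizer. We construct a private measurement from matrix inverses of bounded pairwise tests and prove an oracle inequality for it over any finite collection of unitarily invariant models. As a consequence, we determine the copy complexity of private tomography up to universal constants. For states of rank $r$ in dimension $d$, trace distance $\alpha$ and failure probability $\beta$, it is
\[
\Theta\Bigl(\bigl(dr+\log(1/\beta)\bigr)\Bigl(\frac1{\alpha^2}+\frac1{\alpha\eps}\Bigr)\Bigr).
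\]
Thus privacy costs only a constant factor whenever $\eps\ge\alpha$. For infidelity $\gamma$ and $r\ge2$, the complexity is $\Theta((dr+\log(1/\beta))/(\gamma\eps))$. The measurements adapt to the unknown rank, tolerate misspecification, and apply to registers in different states. Finally, we give a private procedure for selecting among $m$ arbitrary states whose number of copies is polylogarithmic in $m$ and independent of the dimension.
\end{abstract}

\section{Introduction}
Quantum state tomography is the task of producing a classical description of an unknown state from copies of it. It is the quantum counterpart of learning a discrete distribution, and it is a basic tool for characterizing sources, sensors and processors. Its main cost is the number of copies consumed.

Tomographic methods fall into two groups, according to how the copies are measured. Methods that measure one copy at a time need $\Omega(d^3/\alpha^2)$ copies to learn a $d$-dimensional state to trace distance $\alpha$, even if they are adaptive \citep{CHLLS}. Joint measurements do better. For states of rank $r$, \citet{OW} showed that $O(dr/\alpha^2)$ copies suffice. \citet{HHJWY} reached infidelity $\gamma$ with $O((dr/\gamma)\log(d/\gamma))$ copies, and the logarithm was later removed \citep{PSW,PSTW}. Matching lower bounds were proved by \citet{Yuen} and \citet{SSW}.

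When each register is contributed by a different party, one may also require that the published estimate reveal little about any single register. The standard formalization is differential privacy \citep{DMNS}. For classical distributions on $d$ points its price is known: $\Theta(d/\alpha^2+d/(\alpha\eps))$ samples are necessary and sufficient \citep{DHS,ASZ}. Differential privacy for quantum data was developed by \citet{ZY}, \citet{AR} and \citet{HRF}. In particular, \citet{AR} introduced the model with $n$ registers that we study, related it to gentle measurement, and used it to estimate a prescribed list of observables. See \citet{COPW} for recent progress on the online version of that task.

To our knowledge, the copy complexity of learning the whole state in this model has remained open. The two generic reductions to classical privacy both lose polynomial factors. Measuring each register and then applying a classical private algorithm is subject to the $\Omega(d^3/\alpha^2)$ bound above. Subsample-and-aggregate \citep{NRS} applied to an optimal joint measurement spends order $dr/\eps$ blocks of $dr/\alpha^2$ copies each. The question is whether the efficiency of joint measurements is compatible with privacy at a merely additive cost, as in the classical case.

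We show that it is. Our measurement is a version of the exponential mechanism \citep{MT}. The weight of a candidate is the inverse of an average of tests against its competitors. For classical data, weights of this form appear in the Bayes-like posteriors of \citet{Baraud}, and private selection through pairwise tests is due to \citet{BKSW}. For the fidelity loss we compare two states through their midpoint, which dominates both and keeps the test bounded. This device is familiar from the Hellinger analysis of maximum likelihood \citep{vdG} and from $\rho$-estimation \citep{BBS}. The quantum difficulty is normalization. As in the covariant measurements of \citet{HHJWY}, unitary invariance makes the normalizer commute with the weights. We observe that the normalizer for $n-1$ registers commutes with them too, and this yields privacy.

Our contributions are as follows.
\begin{itemize}
\item We construct an $\eps$-differentially private measurement and prove an oracle inequality for it, with exponential tails, over unitarily invariant models (Theorem~\ref{thm:oracle}).
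\item We derive rates in trace distance and in Bures distance. They have no extra logarithmic factors and require no knowledge of the rank (Theorem~\ref{thm:rates}).
\item We prove matching lower bounds, which determine the copy complexity in all five parameters: dimension, rank, accuracy, confidence and privacy (Theorem~\ref{thm:minimax}).
\item For $m$ arbitrary candidate states, we give a private selection procedure using $O(\alpha^{-2}\log^2m+(\alpha\eps)^{-1}\log m)$ copies. This is optimal for $\eps\le\alpha/\log m$ (Theorem~\ref{thm:selection}).
\end{itemize}

\section{Preliminaries}
\subsection{Notation}
Let $\Dcal$ be the set of density matrices on $\Cbb^d$, and let $\Scal_r\subset\Dcal$ consist of those of rank at most $r$. The trace, Frobenius and operator norms are $\|\cdot\|_1$, $\|\cdot\|_F$ and $\|\cdot\|$. The trace distance and the Bures distance are
\[
T(\rho,\sigma)\coloneqq\tfrac12\|\rho-\sigma\|_1,\qquad
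B(\rho,\sigma)\coloneqq\bigl(2-2\|\sqrt\rho\sqrt\sigma\|_1\bigr)^{1/2}.
\]
Both are unitarily invariant metrics, and $T\le B$. The infidelity $1-\|\sqrt\rho\sqrt\sigma\|_1^2$ lies between $B^2/2$ and $B^2$. We use two standard facts \citep[Chapter 3]{Watrous}.
\begin{itemize}
\item \emph{Uhlmann's theorem.} If $\rho=GG^*$ with $G\in\Cbb^{d\times k}$ and $\sigma\in\Scal_k$, then $B(\rho,\sigma)$ is the minimum of $\|G-H\|_F$ over $H\in\Cbb^{d\times k}$ with $HH^*=\sigma$.
\item \emph{The Fuchs--Caves theorem.} $B^2(\rho,\sigma)$ is the maximum of $\sum_x(\sqrt{p_x}-\sqrt{q_x})^2$ over measurements, where $p$ and $q$ are the outcome laws under $\rho$ and $\sigma$.
\end{itemize}
For positive semidefinite operators, $X\approx_tY$ means $e^{-t}Y\preceq X\preceq e^tY$. This relation is preserved by sums, by integrals, and by congruence $X\mapsto KXK^*$. For positive definite operators it is also preserved by inversion. For a Hermitian matrix $X$, $\sgn X$ is defined by functional calculus, with $\sgn0=0$. The letters $c$ and $C$ denote positive universal constants, and $\asymp$ means equality up to such constants. Throughout, $0<\eps\le1$.

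\subsection{Setting}
A measurement on $n$ registers assigns an effect $E(A)\succeq0$ on $(\Cbb^d)^{\otimes n}$ to each measurable set $A$ of outcomes. The assignment is countably additive and has total mass $I$. Two states $\omega,\omega'$ of the $n$ registers are \emph{neighbors} if their partial traces over some register agree. This includes the case in which $\omega'$ arises from $\omega$ by a channel on one register.

\begin{Def}[Pure differential privacy]
A measurement is $\eps$-differentially private ($\eps$-DP) if $\tr(\omega E(A))\le e^\eps\tr(\omega'E(A))$ for all neighbors $\omega,\omega'$ and all $A$.
\end{Def}

Privacy is required for all inputs, entangled or not. Accuracy is evaluated on product inputs, with the average state as the target:
\begin{equation}\label{eq:input}
\omega=\rho_1\otimes\cdots\otimes\rho_n,\qquad \rho\coloneqq\frac1n\sum_{i=1}^n\rho_i .
\end{equation}
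Ordinary tomography is the case $\omega=\rho^{\otimes n}$. We write $\av X\coloneqq\tr(\omega X)$.

\subsection{Private Measurements}
\subsubsection{Formulation through Stable Effects}
Call $X\succeq0$ \emph{$t$-stable} if, for each register $i$, there is an operator $X'\succeq0$ that acts as the identity on register $i$ and satisfies $X\approx_tX'$. If $\omega$ and $\omega'$ are neighbors at register $i$, then
\begin{equation}\label{eq:stable}
\tr(\omega X)\le e^t\tr(\omega X')=e^t\tr(\omega'X')\le e^{2t}\tr(\omega'X).
\end{equation}
Hence a measurement $E(A)=\int_AE_\sigma\,d\mu(\sigma)$ is $\eps$-DP as soon as each $E_\sigma$ is $(\eps/2)$-stable.

\subsubsection{Difficulty of Normalization}
The usual joint measurements give the candidate $\sigma$ a weight such as $\sigma^{\otimes n}$. This weight is not stable when $\sigma$ is singular, since a single register can make its expectation vanish. The first step is therefore to replace it by a stable weight $F_\sigma$.

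Classically, one then divides by $Z=\int F_\sigma\,d\mu(\sigma)$, and the stability parameter at most doubles. The quantum analogue is the pretty good measurement $Z^{-1/2}F_\sigma Z^{-1/2}$. This expression is not monotone in $Z$, so the classical privacy argument breaks down. Accuracy is also delicate: pretty good measurements can have error tails that decay only polynomially in $n$ \citep{GPSTW}. The construction below resolves both problems.

\section{Oracle Inequality}\label{sec:oracle}
The construction starts from single-register operators $R_{\tau\sigma}$, which measure the evidence for $\tau$ against $\sigma$.

\begin{assumption}\label{asm:tests}
There are a continuous, unitarily invariant metric $h$ on $\Dcal$, a constant $a\ge1$, and a Borel map $(\tau,\sigma)\mapsto R_{\tau\sigma}\succ0$ such that, for all $\rho,\sigma,\tau\in\Dcal$ and all unitaries $U$:
\begin{enumerate}[label=(\roman*)]
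\item $R_{\sigma\tau}=R_{\tau\sigma}^{-1}$ and $R_{U\tau U^*,\,U\sigma U^*}=UR_{\tau\sigma}U^*$;
\item $R_{\tau\sigma}\approx_{\eps/4}I$;
\item $\log\tr(\rho R_{\tau\sigma})\le a\,h^2(\rho,\sigma)-h^2(\rho,\tau)$.
\end{enumerate}
\end{assumption}

\begin{remark}
The assumption concerns the loss only and places no restriction on the unknown state. Section~\ref{sec:tests} verifies it for metrics derived from $T$ and $B$.
\end{remark}

Let $\mu$ be a finite nonzero measure on $\Dcal$ that is invariant under unitary conjugation. Define
\begin{equation}\label{eq:mechanism}
W_\sigma\coloneqq\int R_{\tau\sigma}^{\otimes n}\,d\mu(\tau),\qquad
F_\s igma\coloneqq W_\sigma^{-1},\qquad
Z\coloneqq\int F_\sigma\,d\mu(\sigma),\qquad
E_\sigma\coloneqq F_\sigma Z^{-1}.
\end{equation}
A candidate receives little weight if the data favor some of its competitors.

\begin{lemma}[Privacy]\label{lem:privacy}
Under Assumption~\ref{asm:tests}, $Z$ commutes with every $F_\sigma$, and $E(A)\coloneqq\int_AE_\sigma\,d\mu(\sigma)$ is an $\eps$-DP measurement.
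\end{lemma}

We denote the outcome by $\hat\rho_n$. The next lemma reduces its analysis to scalar integrals. For $s>0$, put
\[
\Lambda(s)\coloneqq\int e^{-snh^2(\rho,\tau)}\,d\mu(\tau).
\]

\begin{lemma}[Basic Inequality]\label{lem:basic}
Under Assumption~\ref{asm:tests}, for every input \eqref{eq:input} and every $t>0$,
\[
\Pbb\bigl(h(\hat\rho_n,\rho)\ge t\bigr)\le e^{-nt^2/4}\,\frac{\Lambda(1/2)}{\Lambda(a)} .
\]
\end{lemma}

It remains to choose $\mu$. We measure the size of a model by a local packing dimension, in the manner of \citet{LeCam}.

\begin{Def}[Local dimension]
A set $\Mcal\subset\Dcal$ has $h$-dimension at most $D$ if the following holds for all $\rho\in\Dcal$, $\delta>0$ and $k\ge1$. Every subset of $\{\sigma\in\Mcal:h(\rho,\sigma)\le k\delta\}$ whose pairwise distances exceed $\delta$ has at most $e^{kD}$ elements.
\end{Def}

Let $\Mcal_1,\dots,\Mcal_J$ be nonempty, unitarily invariant subsets of $\Dcal$. Suppose that $\Mcal_j$ has $h$-dimension at most $D_j\ge1$ and that $\sum_je^{-D_j}\le1$. Let $\Ncal_j$ be a maximal subset of $\Mcal_j$ whose pairwise distances exceed $\delta_j\coloneqq\sqrt{D_j/n}$. It is finite because $h$ is bounded. With $U$ Haar distributed, define
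\begin{equation}\label{eq:prior}
\mu(A)\coloneqq\sum_{j=1}^Je^{-7D_j/2}\sum_{\tau\in\Ncal_j}\Pbb_U(U\tau U^*\in A).
\end{equation}

\begin{theorem}[Oracle Inequality]\label{thm:oracle}
Under Assumption~\ref{asm:tests}, the measurement defined by \eqref{eq:mechanism} and \eqref{eq:prior} is $\eps$-DP. For every input \eqref{eq:input} and every $\xi>0$,
\[
\Pbb\left(h^2(\hat\rho_n,\rho)\ge\min_j\Bigl\{8a\inf_{\sigma\in\Mcal_j}h^2(\rho,\sigma)+\frac{(8a+14)D_j}{n}\Bigr\}+\frac{4\xi}{n}\right)\le e^{-\xi}.
\]
\end{theorem}

Integration over $\xi$ gives a risk bound.

\begin{corollary}
In the setting of Theorem~\ref{thm:oracle},
\[
\Ebb\bigl[h^2(\hat\rho_n,\rho)\bigr]\le\min_j\Bigl\{8a\inf_{\sigma\in\Mcal_j}h^2(\rho,\sigma)+\frac{(8a+18)D_j}{n}\Bigr\}.
\]
\end{corollary}

\section{Private Tomography}
We now apply Theorem~\ref{thm:oracle} to the models $\Scal_1,\dots,\Scal_d$. Section~\ref{sec:tests} constructs the tests. Section~\ref{sec:rates} states the resulting rates, establishes their optimality, and then treats families without unitary symmetry.

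\subsection{Test Operators}\label{sec:tests}
For $\sigma,\tau\in\Dcal$, write $\bar\sigma\coloneqq(\sigma+\tau)/2$ and $\Delta\coloneqq(\tau-\sigma)/2$. For the trace distance we use the centered Helstrom observable:
\begin{equation}\label{eq:tracetest}
R_{\tau\sigma}\coloneqq\exp\Bigl\{\tfrac18\min\{T(\sigma,\tau),\eps\}\bigl(S-\tr(\bar\sigma S)I\bigr)\Bigr\},\qquad S\coloneqq\sgn\Delta .
\end{equation}
For the Bures distance we use the symmetric logarithmic derivative at the midpoint:
\begin{equation}\label{eq:burestest}
R_{\tau\sigma}\coloneqq\exp(\eps L/16),\qquad L\coloneqq2\int_0^\infty e^{-s\bar\sigma}\Delta e^{-s\bar\sigma}\,ds .
\end{equation}
The integral converges because $\Delta$ is supported on the support of $\bar\sigma$. For commuting states, $L=(\tau-\sigma)/(\tau+\sigma)$. Unlike a log-likelihood ratio, it stays bounded when eigenvalues vanish.

\begin{lemma}\label{lem:tests}
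Let $g(t)\coloneqq t\min\{t,\eps\}$. The tests \eqref{eq:tracetest} satisfy Assumption~\ref{asm:tests} with $h^2=g(T)/32$ and $a=66$. The tests \eqref{eq:burestest} satisfy it with $h^2=\eps B^2/256$ and $a=84$.
\end{lemma}

\begin{lemma}\label{lem:dimension}
For either metric of Lemma~\ref{lem:tests}, $\Scal_r$ has $h$-dimension at most $9dr$.
\end{lemma}

\subsection{Convergence Rates}\label{sec:rates}
\subsubsection{Convergence Rates for Approximately Low-Rank States}
Let $\theta_r(\rho)$ be the sum of all eigenvalues of $\rho$ except the $r$ largest.

\begin{theorem}[Convergence Rates]\label{thm:rates}
For all $n$, $d$ and $\eps$ there are two $\eps$-DP measurements, with outcomes $\hat\rho_n$ and $\tilde\rho_n$, with the following property. For every input \eqref{eq:input}, every $1\le r\le d$ and every $\xi>0$, each of the inequalities
\begin{align}
T(\hat\rho_n,\rho)&\le C\left(\theta_r(\rho)+\sqrt{\frac{dr+\xi}{n}}+\frac{dr+\xi}{n\eps}\right),\label{eq:tracerate}\\
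B^2(\tilde\rho_n,\rho)&\le C\left(\theta_r(\rho)+\frac{dr+\xi}{n\eps}\right)\label{eq:buresrate}
\end{align}
holds with probability at least $1-e^{-\xi}$.
\end{theorem}

\begin{remark}
Neither measurement depends on $r$, $\xi$ or a target accuracy. At $\eps=1$, \eqref{eq:buresrate} matches the non-private bound of \citet{PSTW}.
\end{remark}

\subsubsection{Minimax Optimality}
Let $n_T$ be the least $n$ for which some $\eps$-DP measurement on $\rho^{\otimes n}$ achieves $T(\hat\rho,\rho)\le\alpha$ with probability at least $1-\beta$, for every $\rho\in\Scal_r$. Define $n_B$ in the same way for the goal $B^2(\hat\rho,\rho)\le\gamma$.

\begin{theorem}[Minimax Optimality]\label{thm:minimax}
Let $d\ge2$, $0<\beta\le1/4$, $0<\alpha\le1/10$ and $0<\gamma\le1/100$. Then
\begin{align*}
n_T&\asymp\bigl(dr+\log(1/\beta)\bigr)\Bigl(\frac1{\alpha^2}+\frac1{\alpha\eps}\Bigr)&&\text{for }1\le r\le d,\\
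n_B&\asymp\frac{dr+\log(1/\beta)}{\gamma\eps}&&\text{for }2\le r\le d.
\end{align*}
The lower bounds hold even if privacy is required only for product inputs.
\end{theorem}

\begin{remark}
For the Bures loss, rank one is exceptional. Theorem~\ref{thm:oracle} with the tests \eqref{eq:tracetest} and the single model $\Scal_1$ returns a pure state, and $B^2\le2T^2$ for pure states. Since also $T\le B$, we get
$n_B\asymp(d+\log(1/\beta))\bigl(\gamma^{-1}+(\eps\sqrt\gamma)^{-1}\bigr)$ when $r=1$.
From rank two on, information can be placed in a component of mass of order $\gamma$, and this raises the price of privacy.
\end{remark}

\subsubsection{Families without Unitary Symmetry}
For an arbitrary list of states, the normalizer need not commute with the weights. A different normalization is still available. It allows an inconclusive outcome, after which the measurement is repeated on fresh copies.

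\begin{theorem}[Private Hypothesis Selection]\label{thm:selection}
Let $\sigma_1,\dots,\sigma_m\in\Dcal$, with $m\ge2$, and let $0<\alpha\le1/10$. There is an $\eps$-DP measurement on
\[
n\le C\left(\frac{\log^2m}{\alpha^2}+\frac{\log m}{\alpha\eps}\right)
\]
copies whose outcome $\hat\jmath$ satisfies $T(\rho,\sigma_{\hat\jmath})\le3\min_jT(\rho,\sigma_j)+\alpha$ with probability at least $3/4$, for every $\rho\in\Dcal$. For some dimensions and lists, $n\ge c\log(m)/(\alpha\eps)$ is necessary.
\end{theorem}

\section{Conclusion and Discussion}
In trace distance, pure differential privacy affects quantum tomography in the same way as classical distribution learning, with the number of parameters $dr$ in place of the alphabet size. Three facts produce this result. Bounded tests give stable operators, matrix inversion preserves stability, and unitary invariance makes the normalizers for both $n$ and $n-1$ registers commute with the weights.

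Several questions remain. First, our guarantees concern the number of copies, and we do not give an efficient circuit. Second, our privacy lower bounds use pure privacy, so the complexity under $(\eps,\delta)$-privacy may be smaller. Third, we do not know whether $\log^2m$ in Theorem~\ref{thm:selection} can be reduced to $\log m$, as it can for classical distributions \citep{BKSW}.

\appendix
\section{Proof of Theorem~\ref{thm:oracle}}
\subsection{A technical lemma}
\begin{lemma}\label{lem:inverse}
Let $\nu$ be a finite nonzero measure. Let $x\mapsto X_x\succ0$ be measurable, with $X_x$ and $X_x^{-1}$ uniformly bounded. Then, for any state $\omega$,
\[
\Bigl\langle\Bigl(\int X_x\,d\nu\Bigr)^{-1}\Bigr\rangle\le\Bigl(\int\frac{d\nu}{\av{X_x^{-1}}}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $q\ge0$ be bounded with $\int q\,d\nu=1$. The block matrix
\[
\begin{pmatrix}X_x&q(x)I\\q(x)I&q(x)^2X_x^{-1}\end{pmatrix}
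\]
is positive semidefinite. Integrating it and taking the Schur complement gives $(\int X_x\,d\nu)^{-1}\preceq\int q^2X_x^{-1}\,d\nu$. Take expectations and choose $q(x)$ proportional to $1/\av{X_x^{-1}}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:privacy}}
\begin{proof}
Assumption~\ref{asm:tests}(i) and the invariance of $\mu$ give $U^{\otimes n}W_\sigma(U^*)^{\otimes n}=W_{U\sigma U^*}$. The same identity holds for $F_\sigma$. Integrating over $\sigma$ shows that $Z$ commutes with every $U^{\otimes n}$.

Any operator with this property commutes with $(R^{is})^{\otimes n}=(R^{\otimes n})^{is}$ for all $R\succ0$ and all real $s$. It therefore commutes with $R^{\otimes n}$, and hence with every $W_\sigma$ and $F_\sigma$. In particular, $E_\sigma\succ0$ and $\int E_\sigma\,d\mu=I$.

Fix a register. Let $W'_\sigma$, $F'_\sigma$ and $Z'$ be the operators \eqref{eq:mechanism} built from the same $\mu$ on the other $n-1$ registers, extended by the identity. Assumption~\ref{asm:tests}(ii) gives $W_\sigma\approx_{\eps/4}W'_\sigma$. Consequently,
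\[
F_\sigma\approx_{\eps/4}F'_\sigma,\qquad Z^{-1}\approx_{\eps/4}(Z')^{-1}.
\]
By the first paragraph for $n-1$ registers, $Z'$ commutes with $U^{\otimes(n-1)}$ on those registers. Since it acts trivially on the remaining one, it commutes with $U^{\otimes n}$. Thus both $Z$ and $Z'$ commute with $F_\sigma$, and
\begin{align*}
E_\sigma=F_\sigma^{1/2}Z^{-1}F_\sigma^{1/2}
&\approx_{\eps/4}F_\sigma^{1/2}(Z')^{-1}F_\sigma^{1/2}\\
&=(Z')^{-1/2}F_\sigma(Z')^{-1/2}
\approx_{\eps/4}(Z')^{-1/2}F'_\sigma(Z')^{-1/2}.
\end{align*}
The last operator acts as the identity on the fixed register. Hence $E_\sigma$ is $(\eps/2)$-stable, and \eqref{eq:stable} gives privacy.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:basic}}
\begin{proof}
The arithmetic--geometric mean inequality and Assumption~\ref{asm:tests}(iii) give
\begin{equation}\label{eq:moment}
\av{R_{\tau\sigma}^{\otimes n}}=\prod_{i=1}^n\tr(\rho_iR_{\tau\sigma})\le\bigl(\tr(\rho R_{\tau\sigma})\bigr)^n\le e^{anh^2(\rho,\sigma)-nh^2(\rho,\tau)}.
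\end{equation}
Hence $\av{W_\sigma}\le e^{anh^2(\rho,\sigma)}\Lambda(1)$. Applying Lemma~\ref{lem:inverse} to $Z=\int W_\sigma^{-1}\,d\mu$, we obtain
\begin{equation}\label{eq:denominator}
\av{Z^{-1}}\le\Bigl(\int\frac{d\mu(\sigma)}{\av{W_\sigma}}\Bigr)^{-1}\le\frac{\Lambda(1)}{\Lambda(a)}.
\end{equation}
Next apply Lemma~\ref{lem:inverse} to $W_\sigma$. Since $R_{\tau\sigma}^{-1}=R_{\sigma\tau}$, inequality \eqref{eq:moment} with $\sigma$ and $\tau$ interchanged yields
\begin{equation}\label{eq:numerator}
\av{F_\sigma}\le\Bigl(\int\frac{d\mu(\tau)}{\av{R_{\sigma\tau}^{\otimes n}}}\Bigr)^{-1}\le\frac{e^{-nh^2(\rho,\sigma)}}{\Lambda(a)}.
\end{equation}

Let $A=\{\sigma:h(\rho,\sigma)\ge t\}$ and $F_A=\int_AF_\sigma\,d\mu$. By \eqref{eq:numerator},
$\av{F_A}\le e^{-nt^2/2}\Lambda(1/2)/\Lambda(a)$.
The operators $F_A$ and $Z$ commute, and $0\preceq F_AZ^{-1}\preceq I$. Therefore $F_AZ^{-1}\preceq F_A^{1/2}Z^{-1/2}$. The Cauchy--Schwarz inequality and \eqref{eq:denominator} now give
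\[
\Pbb(\hat\rho_n\in A)\le\av{F_A^{1/2}Z^{-1/2}}\le\sqrt{\av{F_A}\av{Z^{-1}}}\le e^{-nt^2/4}\,\frac{\sqrt{\Lambda(1/2)\Lambda(1)}}{\Lambda(a)} .
\]
The claim follows because $\Lambda(1)\le\Lambda(1/2)$.
\end{proof}

\subsection{Main proof}
\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Privacy is Lemma~\ref{lem:privacy}. For each $U$, the set $U\Ncal_jU^*$ is again a maximal subset of $\Mcal_j$ with pairwise distances exceeding $\delta_j$. Divide it into the shells $(k-1)\delta_j\le h(\rho,\tau)<k\delta_j$, for $k=1,2,\dots$. Then
\[
\sum_{\tau\in U\Ncal_jU^*}e^{-nh^2(\rho,\tau)/2}
\le\sum_{k\ge1}e^{kD_j-(k-1)^2D_j/2}
=e^{3D_j/2}\sum_{k\ge1}e^{-(k-2)^2D_j/2}\le e^{5D_j/2}.
\]
The last step uses $D_j\ge1$ and $\sum_{k\ge1}e^{-(k-2)^2/2}<e$. Averaging over $U$ and summing over $j$ gives $\Lambda(1/2)\le\sum_je^{-D_j}\le1$.

Put $b_j=\inf_{\sigma\in\Mcal_j}h(\rho,\sigma)$. By maximality, $U\Ncal_jU^*$ has a point within $b_j+\delta_j$ of $\rho$. Since $(b_j+\delta_j)^2\le2b_j^2+2D_j/n$,
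\[
\Lambda(a)\ge\exp\bigl\{-\tfrac72D_j-2anb_j^2-2aD_j\bigr\}.
\]
Apply Lemma~\ref{lem:basic} with $nt^2=8anb_j^2+(8a+14)D_j+4\xi$, for the minimizing $j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rates}}
\subsection{Proof of Lemma~\ref{lem:tests}}
\begin{proof}
Both families are Borel and covariant. Interchanging $\sigma$ and $\tau$ changes the signs of $S$ and $L$. This proves (i).

\emph{Trace distance.} The function $\sqrt{g(t)}=\min\{t,\sqrt{\eps t}\}$ is increasing and concave and vanishes at zero. Hence $\sqrt{g(T)}$ is a metric. Condition (ii) follows from $\|S-\tr(\bar\sigma S)I\|\le2$.

Write $t=T(\sigma,\tau)$, $u=T(\rho,\sigma)$, $v=T(\rho,\tau)$ and $\eta=\min\{t,\eps\}/8$. We have
\[
\tr((\rho-\bar\sigma)S)=\tr((\rho-\sigma)S)-\tr(\Delta S)\le2u-t.
\]
The spectrum of $S$ lies in $[-1,1]$, so Hoeffding's lemma gives
\[
\log\tr(\rho R_{\tau\sigma})\le\eta(2u-t)+\frac{\eta^2}{2}\le\frac18\Bigl(2u\min\{t,\eps\}-\frac{15}{16}g(t)\Bigr).
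\]
The quantity $2u\min\{t,\eps\}$ is at most $g(t)/4$ if $t\ge8u$, and at most $16g(u)$ otherwise. The triangle inequality gives $g(t)\ge g(v)/2-g(u)$. Therefore
\[
\log\tr(\rho R_{\tau\sigma})\le\frac18\Bigl(16g(u)-\frac{g(t)}2\Bigr)\le\frac{66g(u)-g(v)}{32},
\]
which is (iii).

\emph{Bures distance.} Since $\pm\Delta\preceq\bar\sigma$, we have $\pm L\preceq2\int_0^\infty\bar\sigma e^{-2s\bar\sigma}\,ds\preceq I$. This proves (ii).

Differentiating the integrand in \eqref{eq:burestest} shows that $\bar\sigma L+L\bar\sigma=2\Delta$. Put $\chi=(\tr(\bar\sigma L^2))^{1/2}$. Then $\tr(\bar\sigma L)=0$ and $\tr(\Delta L)=\chi^2$. Using $\sigma=\bar\sigma-\Delta\preceq2\bar\sigma$, we get
\begin{equation}\label{eq:sld}
\tr(\sigma L)=-\chi^2,\qquad\tr(\sigma L^2)\le2\chi^2 .
\end{equation}

We first compare $\chi$ with $B(\sigma,\tau)$. For Hermitian $X$, expanding $\tr(\bar\sigma(X-L)^2)\ge0$ gives $\chi^2\ge2\tr(\Delta X)-\tr(\bar\sigma X^2)$. Let $\{P_x\}$ be a Fuchs--Caves measurement for $\sigma$ and $\tau$, with outcome laws $p$ and $q$. Take $X=\sum_xz_xP_x$, where $z_x=(q_x-p_x)/(q_x+p_x)$ and $0/0=0$. We have $X^2\preceq\sum_xz_x^2P_x$, since the difference is $\sum_x(z_xI-X)P_x(z_xI-X)$. Hence
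\begin{equation}\label{eq:chi}
\chi^2\ge\frac12\sum_x\frac{(q_x-p_x)^2}{p_x+q_x}\ge\frac12\sum_x(\sqrt{q_x}-\sqrt{p_x})^2=\frac12B^2(\sigma,\tau).
\end{equation}

Now let $b=B(\rho,\sigma)$. By Uhlmann's theorem, write $\rho=GG^*$ and $\sigma=HH^*$ with $\|G-H\|_F=b$. From \eqref{eq:sld} and $\|L\|\le1$ we obtain $\|LH\|_F\le\sqrt2\chi$ and $\|LG\|_F\le\sqrt2\chi+b$. Consequently,
\begin{align*}
\tr(\rho L)&=\tr(\sigma L)+\re\tr\bigl((G-H)^*L(G+H)\bigr)\le-\chi^2+b(2\sqrt2\chi+b)\le-\tfrac12\chi^2+5b^2,\\
\tr(\rho L^2)&=\|LG\|_F^2\le4\chi^2+2b^2 .
\end{align*}
Put $\eta=\eps/16\le1/16$. Since $e^x\le1+x+x^2$ on $[-1,1]$,
\[
\log\tr(\rho e^{\eta L})\le\eta\tr(\rho L)+\eta^2\tr(\rho L^2)\le\eta\Bigl(\frac{41}{8}b^2-\frac14\chi^2\Bigr).
\]
By \eqref{eq:chi} and the triangle inequality, $\chi^2\ge B^2(\rho,\tau)/4-b^2/2$. The last display is therefore at most $(\eta/16)(84b^2-B^2(\rho,\tau))$, which is (iii).
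\end{proof}

\subsection{Proof of Lemma~\ref{lem:dimension}}
\begin{proof}
We use the volume bound: a Euclidean ball of radius $R$ in real dimension $p$ contains at most $(1+2R/\delta)^p$ points with pairwise distances exceeding $\delta$.

For the Bures case we may work with $B$, since rescaling a metric does not change the dimension. Let $\sigma_1,\dots,\sigma_N\in\Scal_r$ lie in a ball of radius $k\delta$, with pairwise distances exceeding $\delta$. By Uhlmann's theorem, write $\sigma_l=G_lG_l^*$ with $G_l\in\Cbb^{d\times r}$ and $\|G_l-G_1\|_F\le2k\delta$. The same theorem gives $\|G_l-G_{l'}\|_F>\delta$ for $l\ne l'$. Thus $N\le(1+4k)^{2dr}\le5^{2drk}\le e^{9drk}$.

For the trace case, define $t$ by $g(t)=32\delta^2$. Then $h>\delta$ means $T>t$. Also, $h\le k\delta$ implies $T\le k^2t$, because $g(k^2t)\ge k^2g(t)$. Let $\sigma_1,\dots,\sigma_N\in\Scal_r$ be a packing as in the definition, and put $s=2k^2t$. The positive and negative parts of $\sigma_l-\sigma_1$ each have rank at most $r$ and trace at most $s$. Hence
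\[
\sigma_l-\sigma_1=G_lG_l^*-H_lH_l^*,\qquad G_l,H_l\in\Cbb^{d\times r},\qquad\|G_l\|_F^2,\|H_l\|_F^2\le s .
\]
The vectors $x_l=(G_l,H_l)$ lie in a ball of radius $\sqrt{2s}$ in real dimension $4dr$. For $l\ne l'$,
\[
2t<\|\sigma_l-\sigma_{l'}\|_1\le2\sqrt s\bigl(\|G_l-G_{l'}\|_F+\|H_l-H_{l'}\|_F\bigr)\le2\sqrt{2s}\,\|x_l-x_{l'}\|_2 .
\]
Thus $N\le(1+4s/t)^{4dr}=(1+8k^2)^{4dr}\le9^{4drk}\le e^{9drk}$.
\end{proof}

\subsection{Main proof}
\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Apply Theorem~\ref{thm:oracle} with $\Mcal_r=\Scal_r$ and $D_r=9dr$, once for each family of tests. Put $\theta=\theta_r(\rho)$ and $x=(dr+\xi)/n$. Keeping the $r$ largest eigenvalues of $\rho$ and renormalizing gives $\sigma\in\Scal_r$ with
\[
T(\rho,\sigma)=\theta,\qquad B^2(\rho,\sigma)=2-2\sqrt{1-\theta}\le2\theta .
\]
For the tests \eqref{eq:burestest}, this proves \eqref{eq:buresrate}.

For the tests \eqref{eq:tracetest}, we obtain $g(T(\hat\rho_n,\rho))\le C(g(\theta)+x)$ with probability at least $1-e^{-\xi}$, where $C\ge1$. We have $x\le g(\sqrt x+x/\eps)$. Since $g(t)/t$ is nondecreasing, $g$ is superadditive and $Cg(t)\le g(Ct)$. Hence
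$C(g(\theta)+x)\le g\bigl(C(\theta+\sqrt x+x/\eps)\bigr)$.
As $g$ is strictly increasing, \eqref{eq:tracerate} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:minimax}}
The privacy terms follow from a quantum form of the packing argument \citep{HT,BKSW}. The non-private term $dr/\alpha^2$ is the bound of \citet{SSW}. We include a short proof of it using the same packing.

\subsection{Technical lemmas}
\begin{lemma}\label{lem:group}
Let $\Pbb_l$ be the outcome law of an $\eps$-DP measurement on $\sigma_l^{\otimes n}$, for $0\le l\le N$, where $N\ge1$. Suppose that $T(\sigma_l,\sigma_0)\le t$ for all $l$. Suppose also that there are disjoint sets $A_l$ with $\Pbb_l(A_l)\ge1-\beta$, where $\beta\le1/4$. Then
\[
2\eps tn\ge\log N+\tfrac12\log(1/\beta).
\]
\end{lemma}

\begin{proof}
Fix an event and a product state on all registers but one. Let $p(\tau)$ be the probability of the event when the remaining register is in state $\tau$, and let $p_*=\min_\tau p(\tau)$. Privacy gives $p_*\le p(\tau)\le e^\eps p_*$. Write $\sigma_l-\sigma_0=T(\sigma_l,\sigma_0)(\tau_+-\tau_-)$ with states $\tau_\pm$. Then
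\[
p(\sigma_l)-p(\sigma_0)\le t(e^\eps-1)p_*\le2\eps t\,p(\sigma_0).
\]
Changing the registers one by one gives $\Pbb_l(A)\le e^{2\eps tn}\Pbb_0(A)$ for every $A$. Therefore
\[
N(1-\beta)\le e^{2\eps tn}\sum_{l\ge1}\Pbb_0(A_l)\le e^{2\eps tn}\beta .
\]
Finally, $(1-\beta)/\beta\ge\beta^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $d\ge2$, $1\le r\le d$ and $0<s\le1/2$. There are an integer $K\ge dr/6$ and states $\sigma_0,\dots,\sigma_N\in\Scal_r$, with $N\ge e^{K/8}$, such that
\[
T(\sigma_l,\sigma_0)\le s,\qquad T(\sigma_l,\sigma_{l'})>2s/5\quad(l\ne l').
\]
They have purifications $\psi_0$ and $\psi_l=\sqrt{1-s^2}\,\psi_0+sv_l$, $l\ge1$, where the $v_l$ are unit vectors in a $K$-dimensional space orthogonal to $\psi_0$.
\end{lemma}

\begin{proof}
Put $k=\min\{r,\lfloor d/2\rfloor\}$, $q=d-k$ and $K=kq$. Then $k\le q$, $k\ge r/3$ and $q\ge d/2$, so $K\ge dr/6$.

Let $\Gamma\in\Cbb^{q\times k}$ have independent standard complex Gaussian entries, with polar decomposition $\Gamma=V|\Gamma|$. The isometry $V$ is Haar distributed and independent of $|\Gamma|$, and $\Ebb|\Gamma|=\lambda I$ for some $\lambda>0$. We have $\Ebb\tr|\Gamma|^2=kq$ and $\Ebb\tr|\Gamma|^4=kq(k+q)\le2kq^2$. H\"older's inequality gives $(k\lambda)^2\ge(kq)^3/(2kq^2)$, that is, $\lambda^2\ge q/2$. For a fixed isometry $V'$, Jensen's inequality now yields
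\[
\Ebb\,e^{u\re\tr(V'^*V)}\le\Ebb\,e^{(u/\lambda)\re\tr(V'^*\Gamma)}=e^{u^2k/(4\lambda^2)}\le e^{u^2k/(2q)} .
\]
Taking $u=q/2$ gives $\Pbb(\re\tr(V'^*V)>k/2)\le e^{-K/8}$. Choose a maximal family of isometries $V_1,\dots,V_N$ with $\re\tr(V_l^*V_{l'})\le k/2$ for $l\ne l'$. It is finite by compactness. Maximality and the union bound give $N\ge e^{K/8}$.

Define $\sigma_l=G_lG_l^*$, where, for $l\ge1$,
\[
G_0=\frac1{\sqrt k}\begin{pmatrix}I_k\\0\end{pmatrix},\qquad
G_l=\frac1{\sqrt k}\begin{pmatrix}\sqrt{1-s^2}\,I_k\\sV_l\end{pmatrix},\qquad
X_l=\begin{pmatrix}0&V_l^*\\V_l&0\end{pmatrix}.
\]
Viewed as vectors, the $G_l$ are the required purifications. The pure states $\psi_l$ and $\psi_0$ have trace distance $s$, so $T(\sigma_l,\sigma_0)\le s$. Moreover, $\|X_l\|=1$ and $\tr(X_l\sigma_l)=2s\sqrt{1-s^2}$, whereas $\tr(X_l\sigma_{l'})\le s\sqrt{1-s^2}$ for every $l'\ne l$, including $l'=0$. Hence $T(\sigma_l,\sigma_{l'})\ge s\sqrt{1-s^2}/2>2s/5$.
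\end{proof}

\subsection{Main proof}
\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bounds follow from Theorem~\ref{thm:rates} with $\xi=\log(1/\beta)$.

\emph{Trace distance.} Take $s=5\alpha$ in Lemma~\ref{lem:packing}. The closed balls $A_l$ of radius $\alpha$ around the $\sigma_l$ are disjoint. For a measurement meeting the goal, Lemma~\ref{lem:group} gives
\begin{equation}\label{eq:lower1}
10\alpha\eps n\ge dr/48+\tfrac12\log(1/\beta).
\end{equation}
Next, regard the measurement as acting on the purifications. The Fuchs--Caves theorem, applied to $\psi_0^{\otimes n}$, $\psi_1^{\otimes n}$ and the event $A_0$, gives $(1-s^2)^{n/2}\le2\sqrt{\beta(1-\beta)}$. Since $1-s^2\ge e^{-2s^2}$ and $\beta\le1/4$,
\begin{equation}\label{eq:lower2}
ns^2\ge\frac12\log\frac1{4\beta(1-\beta)}\ge\frac1{10}\log(1/\beta).
\end{equation}

Finally, put $u=\lfloor16ns^2\rfloor$. Let $\Pi$ project onto the symmetric tensors in $(\Cbb\psi_0\oplus\Cbb^K)^{\otimes n}$ having at most $u$ factors in $\Cbb^K$. The number of such factors in $\psi_l^{\otimes n}$ is binomial with mean $ns^2$. Markov's inequality therefore gives $\|(I-\Pi)\psi_l^{\otimes n}\|\le1/4$. Thus, for $l\ge1$,
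\[
\tr(\Pi E(A_l))\ge\|E(A_l)^{1/2}\Pi\psi_l^{\otimes n}\|^2\ge\bigl(\sqrt{3/4}-1/4\bigr)^2>1/3 .
\]
Summing over $l$, and using $\binom{K+u}{u}(1/17)^u(16/17)^K\le1$, we get
\[
\tfrac13e^{K/8}\le\tr\Pi\le\binom{K+u}{u}\le17^ue^{K/16}.
\]
Hence $16ns^2\log17\ge dr/96-\log3$. Together with \eqref{eq:lower2}, this gives $n\alpha^2\ge c(dr+\log(1/\beta))$. Combining this with \eqref{eq:lower1} proves the bound for $n_T$.

\emph{Bures distance.} Let $r\ge2$. If $d\ge3$, apply Lemma~\ref{lem:packing} with dimension $d-1$, rank $r-1$ and $s=1/2$. It gives states $\tau_1,\dots,\tau_N$ with pairwise trace distances exceeding $1/5$ and $\log N\ge dr/192$. If $d=2$, let $N=1$ and let $\tau_1$ be the unique state on $\Cbb$.

Put $p=100\gamma$. On $\Cbb\oplus\Cbb^{d-1}$, define $\sigma_0=1\oplus0$ and $\sigma_l=(1-p)\oplus p\tau_l$. These states belong to $\Scal_r$, and $T(\sigma_l,\sigma_0)=p$. For distinct $l,l'\ge1$,
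\[
B^2(\sigma_l,\sigma_{l'})=pB^2(\tau_l,\tau_{l'})>p/25=4\gamma,\qquad B^2(\sigma_l,\sigma_0)=2-2\sqrt{1-p}\ge p>4\gamma .
\]
The Bures balls of radius $\sqrt\gamma$ are therefore disjoint. Lemma~\ref{lem:group} gives
\[
200\gamma\eps n\ge\log N+\tfrac12\log(1/\beta)\ge c\bigl(dr+\log(1/\beta)\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:selection}}
We use the geometric mean $X\#Y=X^{1/2}(X^{-1/2}YX^{-1/2})^{1/2}X^{1/2}$ of positive definite operators. It is symmetric, monotone in each argument and homogeneous. It satisfies $(X\#Y)^{-1}=X^{-1}\#Y^{-1}$ and $X\#Y\preceq(sX+Y/s)/2$ for $s>0$ \citep[Chapter 4]{Bhatia}. In particular, $\av{X\#Y}\le\sqrt{\av X\av Y}$.

\subsection{A technical lemma}
\begin{lemma}\label{lem:softmax}
Let $Q_{kj}\succ0$ satisfy $Q_{jk}=Q_{kj}^{-1}$ for $1\le j,k\le m$, and put $F_j=(\sum_kQ_{kj})^{-1}$. Then $F\coloneqq\sum_jF_j\preceq I$.
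\end{lemma}

\begin{proof}
For a vector $\psi$, put $\phi_j=F_j\psi$. Expanding $\|Q_{kj}^{1/2}\phi_j-Q_{kj}^{-1/2}\phi_k\|^2\ge0$ and summing over $j$ and $k$ gives
\[
\psi^*F\psi=\sum_{j,k}\phi_j^*Q_{kj}\phi_j\ge\sum_{j,k}\re(\phi_j^*\phi_k)=\|F\psi\|^2 .
\]
Thus $F^2\preceq F$, and so $F\preceq I$.
\end{proof}

\subsection{Main proof}
\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Put $\ell=\log(8e^2m^{3/2})$, $\eta=\min\{\eps/8,\alpha/\ell\}$ and $t=\lceil\ell/(\alpha\eta)\rceil$. Then $t\eta^2\le2$. Let $S_{kj}=\sgn(\sigma_k-\sigma_j)$ and $X_{kj}=S_{kj}-\tr(\sigma_jS_{kj})I$. On $t$ registers, define
\[
W_j=\sum_k(e^{\eta X_{kj}})^{\otimes t},\qquad Q_{kj}=W_k^{-1}\#W_j,\qquad F_j=\Bigl(\sum_kQ_{kj}\Bigr)^{-1}.
\]
By Lemma~\ref{lem:softmax}, the effects $F_j/2$ and the inconclusive effect $I-F/2$ form a measurement. Apply it to twelve disjoint blocks and return the first index obtained, or $1$ if there is none. The number of copies, $12t$, has the stated order.

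\emph{Privacy.} Let primes denote the same operators with one register omitted. Since $\|X_{kj}\|\le2$, we have $W_j\approx_{2\eta}W_j'$. It follows that $Q_{kj}\approx_{2\eta}Q'_{kj}$ and $F_j\approx_{2\eta}F'_j$. Lemma~\ref{lem:softmax} also gives $F'\preceq I$, so
\[
\pm(F-F')/2\preceq(e^{2\eta}-1)F'/2\preceq(e^{2\eta}-1)(I-F'/2).
\]
As $2-e^{2\eta}\ge e^{-4\eta}$ for $\eta\le1/8$, every block effect is $4\eta$-stable. Tensor products and sums preserve this property. By \eqref{eq:stable}, the procedure is $\eps$-DP.

\emph{Accuracy.} Take expectations in $\rho^{\otimes t}$, and put
\[
w_j=\sum_ke^{t\eta\tr(\rho X_{kj})},\qquad \pi_j=\frac{w_j^{-1/2}}{\sum_kw_k^{-1/2}}.
\]
Hoeffding's lemma gives $\av{(e^{\pm\eta X_{kj}})^{\otimes t}}\le e^{1\pm t\eta\tr(\rho X_{kj})}$. Hence $\av{W_j}\le ew_j$, and Lemma~\ref{lem:inverse} gives $\av{W_j^{-1}}\le e/w_j$. Therefore $\av{Q_{kj}}\le e\pi_k/\pi_j$. Using $\av{X^{-1}}\ge1/\av X$ for the lower bound and Lemma~\ref{lem:inverse} for the upper bound, we obtain
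\[
e^{-1}\pi_j\le\av{F_j}\le e\pi_j .
\]
A block thus returns an index with probability at least $1/(2e)$. All twelve blocks are inconclusive with probability less than $1/8$.

Let $j_*$ minimize $T(\rho,\sigma_j)$, and put $u_j=\max_k\tr(\rho X_{kj})$. Then $e^{t\eta u_j}\le w_j\le me^{t\eta u_j}$. If $u_j>u_{j_*}+2\alpha$, then $\pi_j\le\sqrt{w_{j_*}/w_j}\le\sqrt m\,e^{-\ell}$. Given that an index is obtained, it is of this kind with probability at most $e^2m^{3/2}e^{-\ell}=1/8$. Every other index $j$ satisfies
\[
2T(\sigma_{j_*},\sigma_j)=\tr(\rho X_{j_*j})+\tr(\rho X_{jj_*})\le2u_{j_*}+2\alpha\le4T(\rho,\sigma_{j_*})+2\alpha .
\]
The triangle inequality gives the stated guarantee.

\emph{Lower bound.} Take the states $\sigma_0,\dots,\sigma_{m-1}$ of Lemma~\ref{lem:packing}, with $s=5\alpha$ and $d$ large enough. When $\rho$ is one of them, the guarantee forces its identification with probability at least $3/4$. Lemma~\ref{lem:group} gives $10\alpha\eps n\ge\log(2(m-1))\ge\log m$.
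\end{proof}

\end{document}
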